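# Intervals of t-structures, factorization systems, and hearts of twin cotorsion pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki proved that extended hearts are abelian $n$-truncated DG-categories, and that morphisms in such categories have two canonical epi–mono factorizations. We strengthen both theorems. With no truncation hypothesis, we characterize the additive ∞-categories that lie between two nested t-structures, and we classify their pullback-stable factorization systems whose left class consists of deflations. We show that every concentric twin cotorsion pair in an exact ∞-category has a heart of this kind. This heart is an abelian $(n,1)$-category if and only if the twin pair comes from an $n$-cotorsion pair. All results also hold for DG-categories.

## 1. Introduction

### Conventions

Categories are essentially small, apart from presheaf and module categories. Subcategories are full and closed under equivalence, and $\operatorname{Hom}=\pi_0\operatorname{Map}$.

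In an additive ∞-category, *kernel* and *cokernel* mean fibre and cofibre, and $\Omega A=\ker(0\to A)$. We reserve the symbols fib and cofib for an ambient stable ∞-category. A *sequence* $A\to B\to C$ includes a nullhomotopy of the composite. It is *short exact* if it is both a kernel and a cokernel sequence. Its maps are then called an *inflation* and a *deflation*.

A map $f$ is a *$k$-monomorphism* if $\Omega^{k-1}\ker f\simeq0$, and *$k$-epimorphisms* are defined dually. An *abelian $(n,1)$-category* is an additive ∞-category with kernels and cokernels in which $\Omega^n\simeq0$, all $n$-monomorphisms are inflations, and all $n$-epimorphisms are deflations [St]. Abelian $n$-truncated DG-categories are the DG version of this notion [Mo1].

We write a t-structure on a stable ∞-category $\mathcal D$ as a pair $(\mathcal X,\mathcal Y)$ with
$$\operatorname{Hom}(\mathcal X,\mathcal Y)=0,\quad \mathcal D=\mathcal X*\mathcal Y,\quad \mathcal X[1]\subset\mathcal X,\quad \mathcal Y[-1]\subset\mathcal Y.$$
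In homological indexing this is $(\mathcal D_{\ge0},\mathcal D_{\le-1})$. The truncation functors are $\tau_{\mathcal X}$ and $\tau_{\mathcal Y}$. Two t-structures with $\mathcal X_0\subset\mathcal X_1$ define an **interval** $\mathcal X_1\cap\mathcal Y_0$. When $\mathcal X_0=\mathcal X_1[n]$, this is the $n$-extended heart $\mathcal D_{[0,n-1]}$.

### Previous results

Mochizuki [Mo1, Theorems 2 and 3] proved that $n$-extended hearts are abelian $n$-truncated DG-categories. He also proved that these categories have unique (1-epi, $n$-mono) and ($n$-epi, 1-mono) factorizations. The strongest related results I know are the following.

* Every abelian $(n,1)$-category is an $n$-extended heart (Stefanich [St, Theorem 6.3.2, Remark 6.3.3]). Plogmann [Pl, Theorem 5.4] proved the DG version. Ordinary quasi-abelian categories are also intervals (Schneiders [Sch]).
* The DG quotient of a stable DG-category by an $(n+1)$-cluster tilting subcategory is abelian $n$-truncated. Its quotient by any functorially finite subcategory has kernels and cokernels [Mo2]. See [ZZ] for pretriangulated quotients of extriangulated categories and their truncation.
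* Mochizuki–Nakaoka–Ogawa [MNO] proved that the heart of an $n$-cotorsion pair on a triangulated category is an "abelian $n$-truncated category". This is a structure on an ordinary additive category, and they announce an enhanced version of their theory. They also extend the two factorizations to "quasi-triangulated categories".
* Torsion pairs correspond to certain factorization systems in stable ∞-categories [FL], and to factorizations of deflations in extriangulated categories [XZZ].

### Results

Call an additive ∞-category with kernels and cokernels **quasi-abelian** if it satisfies the following two axioms.

* **(Q1)** For every $f:A\to B$, the map $\ker f\to A$ is an inflation and $B\to\operatorname{coker}f$ is a deflation.
* **(Q2)** Deflations are stable under pullback, and inflations are stable under pushout.

This is an enhanced analogue of the quasi-triangulated categories of [MNO]. Call a quasi-abelian ∞-category **wide** if every morphism is a deflation followed by an inflation.

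**Theorem A.** *An additive ∞-category is quasi-abelian if and only if it is equivalent to an interval. It is wide if and only if the interval can be chosen with $\mathcal X_0\subset\mathcal X_1[1]$.*

Factorization systems $(\mathcal L,\mathcal R)$ are understood as in [HTT, §5.2.8]. In particular, the space of factorizations of a map is contractible. Call a factorization system **regular** if $\mathcal L$ consists of deflations and is stable under pullback. Call it **proper** if it is regular and $\mathcal R$ consists of inflations.

**Theorem B.** *Let $\mathcal A=\mathcal X_1\cap\mathcal Y_0$ be an interval in $\mathcal D$.*

1. *The t-structures with $\mathcal X_0\subset\mathcal X\subset\mathcal X_1$ correspond bijectively to the regular factorization systems on $\mathcal A$, via*
$$\mathcal L=\{f:\operatorname{fib}f\in\mathcal X\},\qquad\mathcal R=\{f:\operatorname{fib}f\in\mathcal Y\}.$$
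2. *If $\mathcal X_0\subset\mathcal X_1[1]$, this system is proper exactly when $\mathcal X_0\subset\mathcal X[1]$.*
3. *In every abelian $(n,1)$-category, and for every $1\le k\le n$, the $k$-epimorphisms and the $(n+1-k)$-monomorphisms form a proper factorization system. Among all proper systems, $k=1$ gives the smallest left class and $k=n$ the largest.*

Thus Mochizuki's factorizations are the two extremes of a family that we determine completely.

By an *exact ∞-category* $\mathcal E$ we mean an extension-closed additive subcategory of a stable ∞-category. By [Kl], this agrees with the intrinsic notion. A *conflation* is a fibre sequence with terms in $\mathcal E$, and $\operatorname{Ext}^1(X,Y)=\operatorname{Hom}(X,Y[1])$. The symbol $\perp$ refers to $\operatorname{Ext}^1$.

Let $\mathcal W\subset\mathcal E$ be additive and closed under retracts. Section 2 recalls the quotient ∞-category $\mathcal E/\mathcal W$, whose homotopy category is the ideal quotient. We call $\mathcal W$ *strongly functorially finite* if every $X$ admits conflations $X'\to W\to X$ and $X\to W'\to X''$ that give right and left $\mathcal W$-approximations. For stable $\mathcal E$, this is ordinary functorial finiteness.

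A *cotorsion pair* $(\mathcal U,\mathcal V)$ consists of retract-closed additive subcategories with $\operatorname{Ext}^1(\mathcal U,\mathcal V)=0$, such that every $X$ admits conflations $V\to U\to X$ and $X\to V'\to U'$ with $U,U'\in\mathcal U$ and $V,V'\in\mathcal V$. Then $\mathcal V=\mathcal U^\perp$ and $\mathcal U={}^\perp\mathcal V$. Its *core* is $\mathcal W=\mathcal U\cap\mathcal V$. Put
$$\mathcal V^+=\{X:\text{there is a conflation }V\to W\to X,\ V\in\mathcal V,\ W\in\mathcal W\},$$
$$\mathcal U^-=\{X:\text{there is a conflation }X\to W\to U,\ W\in\mathcal W,\ U\in\mathcal U\}.$$

A *concentric twin cotorsion pair* [Na2] consists of cotorsion pairs $(\mathcal U_0,\mathcal V_0)$ and $(\mathcal U_1,\mathcal V_1)$ with $\mathcal U_0\subset\mathcal U_1$ and the same core $\mathcal W$. We define its **wide heart** to be the subcategory of $\mathcal E/\mathcal W$ spanned by
$$\mathcal H=\mathcal V_0^+\cap\mathcal U_1^-.$$
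The usual heart of a twin pair [LN] uses the smaller class $\mathcal V_1^+\cap\mathcal U_0^-$.

Finally, put $\mathcal V^\wedge_0=\mathcal V$, and let $\mathcal V^\wedge_j$ consist of the objects $X$ admitting a conflation $K\to V\to X$ with $K\in\mathcal V^\wedge_{j-1}$ and $V\in\mathcal V$. Define $\mathcal U_j^\vee$ dually. An *$n$-cotorsion pair* [HMP, HZ] consists of retract-closed additive subcategories $\mathcal U,\mathcal V$ such that:

* $\operatorname{Ext}^i(\mathcal U,\mathcal V)=0$ for $1\le i\le n$;
* every $X$ admits conflations $K\to U\to X$ and $X\to V\to C$ with $U\in\mathcal U$, $V\in\mathcal V$, $K\in\mathcal V^\wedge_{n-1}$ and $C\in\mathcal U^\vee_{n-1}$.

**Theorem C.** *Let $\mathcal E$ be an exact ∞-category.*

1. *If $\mathcal W$ is strongly functorially finite, then $\mathcal E/\mathcal W$ is quasi-abelian, and hence an interval.*

*Now let $\mathcal A$ be the wide heart of a concentric twin cotorsion pair with core $\mathcal W$.*

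2. *$\mathcal A$ is wide quasi-abelian. Every wide quasi-abelian ∞-category arises in this way.*
3. *$\mathcal A$ is an abelian $(n,1)$-category if and only if $(\mathcal U_0,\mathcal V_1)$ is an $n$-cotorsion pair.*
4. *The proper factorization systems on $\mathcal A$ correspond bijectively to the cotorsion pairs $(\mathcal U,\mathcal V)$ with $\mathcal U_0\subset\mathcal U\subset\mathcal U_1$ and core $\mathcal W$.*

**What is new.** Theorem A extends the realization theorems of Stefanich, Plogmann and Schneiders to arbitrary intervals. Theorem B replaces the two known factorizations by a classification. For stable $\mathcal E$, the "if" direction of C(3) is an enhanced counterpart of the main theorem of [MNO]; see Corollary 6.2. Theorem C goes further: it treats exact ∞-categories and all concentric twin pairs, and it proves the converse and the classification C(4). Part C(1) needs no rigidity.

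We do assume an enhancement, so we do not recover [MNO] for triangulated categories without one.

## 2. Additive ∞-categories and their quotients

For an additive ∞-category $\mathcal B$, let $P(\mathcal B)$ be the stable ∞-category of finite-product-preserving functors $\mathcal B^{op}\to\mathrm{Sp}$. The connective mapping spectra embed $\mathcal B$ as a subcategory of compact generators, with $\operatorname{Hom}(B[i],M)=\pi_iM(B)$ [SAG, §C.1.5]. The pointwise t-structure has heart $\operatorname{Mod}h\mathcal B$.

Let $K(\mathcal B)$ be the stable subcategory generated by $\mathcal B$. Since $\operatorname{Hom}(\mathcal B,\mathcal B[i])=0$ for $i>0$, extensions can be reordered, and
$$K(\mathcal B)=\bigcup_{a\le b}\mathcal B[a]*\mathcal B[a+1]*\dots*\mathcal B[b].\tag{2.1}$$
Any stable ∞-category generated by a copy of $\mathcal B$ with this vanishing property is equivalent to $K(\mathcal B)$. Indeed, the restricted Yoneda functor is exact and induces equivalences on mapping spectra between generators. In particular, $K(\mathcal B^{op})\simeq K(\mathcal B)^{op}$.

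For a sequence $s=(A\to B\xrightarrow{g}C)$ in $\mathcal B$, put
$$\operatorname{Tot}s=\operatorname{cofib}\big(\operatorname{cofib}(A\to B)\to C\big)\in K(\mathcal B).$$
There is a fibre sequence $A\to\operatorname{fib}g\to(\operatorname{Tot}s)[-1]$. Also, $s$ is a kernel sequence exactly when $A\simeq\tau_{\ge0}\operatorname{fib}g$. Therefore
$$s\text{ is a kernel sequence}\iff\operatorname{Hom}(\mathcal B[i],\operatorname{Tot}s)=0\text{ for all }i\ne0.\tag{2.2}$$
In that case $\operatorname{Tot}s$ is the module $\operatorname{coker}\operatorname{Hom}(-,g)$. Dually,
$$s\text{ is a cokernel sequence}\iff\operatorname{Hom}(\operatorname{Tot}s,\mathcal B[i])=0\text{ for all }i\ne2.\tag{2.3}$$

For an additive subcategory $\mathcal W\subset\mathcal B$, define $\mathcal B/\mathcal W$ as the subcategory of the Verdier quotient $K(\mathcal B)/K(\mathcal W)$ spanned by $\mathcal B$.

A map is *$\mathcal W$-epic* if $\operatorname{Hom}(W,-)$ makes it surjective for all $W\in\mathcal W$. It is *$\mathcal W$-monic* if the dual condition holds. A sequence is $\mathcal W$-epic if its second map is, and $\mathcal W$-monic if its first map is.

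The DG version of the next lemma is in [Mo2].

**Lemma 2.1.** *We have $h(\mathcal B/\mathcal W)=h\mathcal B/[\mathcal W]$. The quotient functor sends $\mathcal W$-epic kernel sequences to kernel sequences, and $\mathcal W$-monic cokernel sequences to cokernel sequences.*

*Proof.* Let $L$ be the localization of $P(\mathcal B)$ onto the functors vanishing on $\mathcal W$. By [Ne, Theorem 2.1], the group of maps $M\to N$ in the Verdier quotient is $\operatorname{Hom}(M,LN)$.

For $B\in\mathcal B$, put $B_0=B$ and $B_{j+1}=\operatorname{cofib}(\bigoplus W[j]\to B_j)$, summing over all maps $W[j]\to B_j$ with $W\in\mathcal W$. Inductively, $\pi_iB_j$ vanishes on $\mathcal W$ for $i<j$. Hence $LB=\operatorname{colim}B_j$, and $\pi_0LB=\pi_0B_1=\operatorname{Hom}(-,B)/[\mathcal W]$.

If $s$ is a $\mathcal W$-epic kernel sequence, then $\operatorname{Tot}s$ vanishes on $\mathcal W$, so it is $L$-local. The vanishing in (2.2) therefore persists in the quotient, and $s$ remains a kernel sequence. The last assertion is dual. ∎

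## 3. Intervals and their factorization systems

Fix an interval $\mathcal A=\mathcal X_1\cap\mathcal Y_0\subset\mathcal D$. It is closed under extensions and retracts. Call a t-structure *intermediate* if $\mathcal X_0\subset\mathcal X\subset\mathcal X_1$. Recall that $\mathcal X$ is closed under cofibres and $\mathcal Y$ under fibres. In particular, $\mathcal Y_0=\mathcal A*\mathcal Y_1$ and $\mathcal D=\mathcal X_0*\mathcal A*\mathcal Y_1$.

**Lemma 3.1.**

1. *For an intermediate t-structure, every $f:A\to B$ in $\mathcal A$ factors in $\mathcal A$ as $A\to I\to B$, with respective fibres $\tau_{\mathcal X}\operatorname{fib}f\in\mathcal A$ and $\tau_{\mathcal Y}\operatorname{fib}f$.*
2. *We have $\ker f=\tau_{\mathcal X_1}\operatorname{fib}f$ and $\operatorname{coker}f=\tau_{\mathcal Y_0}\operatorname{cofib}f$. The short exact sequences of $\mathcal A$ are the fibre sequences with terms in $\mathcal A$.*
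3. *$\mathcal A$ is quasi-abelian. It is wide if $\mathcal X_0\subset\mathcal X_1[1]$.*

*Proof.* (1) Both $\operatorname{fib}f$ and $\tau_{\mathcal Y}\operatorname{fib}f$ lie in $\mathcal Y_0$, so $T=\tau_{\mathcal X}\operatorname{fib}f$ lies in $\mathcal A$. Put $I=\operatorname{cofib}(T\to A)\in\mathcal X_1$. The fibre sequence $\tau_{\mathcal Y}\operatorname{fib}f\to I\to B$ gives $I\in\mathcal Y_0$.

(2) Take $\mathcal X=\mathcal X_1$ in (1). By adjunction, $T=\ker f$. Cokernels are dual. A fibre sequence with terms in $\mathcal A$ is clearly short exact. Conversely, if $T\to A\to B$ is short exact, then $I$ and $B$ are both cokernels of $T\to A$, so $I\to B$ is an equivalence.

(3) The sequence $T\to A\to I$ and its dual give (Q1). Closure under extensions gives (Q2). If $\mathcal X_0\subset\mathcal X_1[1]$, then $\operatorname{cofib}(I\to B)\in\mathcal X_1\cap\mathcal Y_1[1]\subset\mathcal A$, so $I\to B$ is an inflation. ∎

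A *torsion pair* in $\mathcal A$ is a pair of subcategories $(\mathcal T,\mathcal F)$ such that $\operatorname{Map}(\mathcal T,\mathcal F)\simeq*$ and every $A$ admits a short exact sequence $T\to A\to F$ with $T\in\mathcal T$ and $F\in\mathcal F$. The next lemma is a case of the interval theorem of [AET]. We include a proof.

**Lemma 3.2.** *The assignment $(\mathcal X,\mathcal Y)\mapsto(\mathcal X\cap\mathcal A,\mathcal Y\cap\mathcal A)$ is a bijection from intermediate t-structures to torsion pairs. Its inverse sends $(\mathcal T,\mathcal F)$ to $(\mathcal X_0*\mathcal T,\mathcal F*\mathcal Y_1)$.*

*Proof.* Applying Lemma 3.1(1) to $A\to0$ shows that we obtain a torsion pair. For $M\in\mathcal X$ we have $\tau_{\mathcal Y_0}M\in\mathcal X\cap\mathcal A$. Hence $\mathcal X=\mathcal X_0*(\mathcal X\cap\mathcal A)$, which proves injectivity.

Given $(\mathcal T,\mathcal F)$, put $\mathcal X=\mathcal X_0*\mathcal T$ and $\mathcal Y=\mathcal F*\mathcal Y_1$. Then $\mathcal D=\mathcal X*\mathcal Y$, and $\operatorname{Hom}(\mathcal X[i],\mathcal Y)=0$ for $i\ge0$. Suppose $\operatorname{Hom}(M,\mathcal Y)=0$, and take a fibre sequence $X\to M\to Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. Then $Y$ is a retract of $X[1]$, hence zero, so $M\in\mathcal X$. It follows that $\mathcal X[1]\subset\mathcal X$, and dually $\mathcal Y[-1]\subset\mathcal Y$. The sequences $T\to A\to F$ are truncation sequences for this t-structure, so it restricts to $(\mathcal T,\mathcal F)$. ∎

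**Proof of Theorem B.** (1) Start with an intermediate t-structure. Both classes are closed under retracts, and Lemma 3.1 provides the factorizations. The class $\mathcal L$ consists of deflations. It is pullback-stable because pullbacks of deflations are computed in $\mathcal D$.

Let $f:A\to B$ lie in $\mathcal L$ and $g:A'\to B'$ in $\mathcal R$. The map of mapping spectra
$$\operatorname{map}(B,A')\to\operatorname{map}(A,A')\times_{\operatorname{map}(A,B')}\operatorname{map}(B,B')$$
has fibre $\operatorname{map}((\operatorname{fib}f)[1],\operatorname{fib}g)$. The homotopy groups of this fibre vanish in degrees $\ge-1$. So the map is an equivalence on underlying spaces, which says that $f$ is left orthogonal to $g$.

Conversely, let $(\mathcal L,\mathcal R)$ be regular. Put
$$\mathcal T=\{A:(A\to0)\in\mathcal L\},\qquad\mathcal F=\{A:(A\to0)\in\mathcal R\}.$$
Then $\mathcal L$ is exactly the class of deflations with kernel in $\mathcal T$. One inclusion follows from pullback stability. For the other, a deflation $f$ is a pushout of $\ker f\to0$, and left classes are stable under pushout.

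Orthogonality of $T\to0$ and $F\to0$ says that $\operatorname{Map}(T,F)\simeq*$. Factoring $A\to0$ gives a short exact sequence $T\to A\to F$. Thus $(\mathcal T,\mathcal F)$ is a torsion pair. It determines $\mathcal L$, and hence $\mathcal R$. For the system attached to a t-structure, this torsion pair is $(\mathcal X\cap\mathcal A,\mathcal Y\cap\mathcal A)$. Lemma 3.2 now gives the bijection.

(2) The condition $\mathcal X_0\subset\mathcal X[1]$ is equivalent to $\mathcal Y[1]\subset\mathcal Y_0$. It implies that the maps in $\mathcal R$ have cofibre in $\mathcal A$, so they are inflations. Conversely, suppose only that $F\to0$ is an inflation for every $F\in\mathcal F$. Then $\mathcal F[1]\subset\mathcal A$, so $\mathcal Y[1]=\mathcal F[1]*\mathcal Y_1[1]\subset\mathcal Y_0$. This proves (2). Under the hypothesis of (2), it also proves that
$$\text{the system is proper}\iff F\to0\text{ is an inflation for all }F\in\mathcal F.\tag{3.1}$$

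(3) By Stefanich's theorem, we may take $\mathcal A=\mathcal D_{[0,n-1]}$. Lemma 3.1(2) gives, for $k,l\ge1$,
$$\begin{aligned}f\text{ is an }l\text{-monomorphism}&\iff\operatorname{fib}f\in\mathcal D_{\le l-2},\\ f\text{ is a }k\text{-epimorphism}&\iff\operatorname{fib}f\in\mathcal D_{\ge n-k}.\end{aligned}\tag{3.2}$$
By (2), the proper systems correspond to the t-structures with $\mathcal D_{\ge n-1}\subset\mathcal X\subset\mathcal D_{\ge0}$. Take $\mathcal X=\mathcal D_{\ge n-k}$. ∎

For example, when $n=2$, Lemma 3.2 identifies the proper factorization systems with the torsion pairs in the ordinary heart.

**Lemma 3.3.** *Suppose $\mathcal X_0\subset\mathcal X_1[1]$. The following are equivalent:*

1. *$\mathcal A$ is an abelian $(n,1)$-category;*
2. *for every $A\in\mathcal A$, the map $A\to0$ is an inflation if and only if $\Omega^{n-1}A\simeq0$;*
3. *$\mathcal X_0=\mathcal X_1[n]$.*

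*Proof.* Assume (1). If $A\to0$ is an inflation, then $A\simeq\Omega C$ for some $C$, so $\Omega^{n-1}A\simeq0$. The converse holds by definition. This proves (2).

Assume (2), and write $\mathcal X_1=\mathcal D_{\ge0}$. Since $\Omega^jA=\tau_{\ge0}(A[-j])$, condition (2) says that $A[1]\in\mathcal A$ if and only if $A\in\mathcal D_{\le n-2}$. The heart $\mathcal D^\heartsuit$ lies in $\mathcal A$. By induction, so does $\mathcal D^\heartsuit[i]$ for $0\le i<n$. Hence $\mathcal D_{\le n-1}\subset\mathcal Y_0$.

By (Q1), $\Omega A\to0$ is always an inflation, so $\Omega^nA\simeq0$. Hence $\mathcal Y_0=\mathcal A*\mathcal Y_1\subset\mathcal D_{\le n-1}$. This proves (3).

Finally, (3) implies (1) by (3.2). ∎

In particular, any aisle $\mathcal X_0$ strictly between $\mathcal X_1[2]$ and $\mathcal X_1[1]$ gives a wide category that is not an abelian $(n,1)$-category for any $n$.

## 4. Proof of Theorem A

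Lemma 3.1 proves both "if" statements. Let $\mathcal A$ be quasi-abelian and put $\mathcal K=K(\mathcal A)$. We construct two t-structures on a quotient of $\mathcal K$. This quotient is the stable hull of [Kl]. The use of effaceable functors goes back to Auslander; compare [HKRW] for ordinary categories.

**Step 1: deflations compose.** Let $p:A\to B$ and $q:B\to C$ be deflations. Form the pullback squares
$$\begin{array}{ccccc}\ker p&\to&P&\to&A\\ \downarrow&&\downarrow&&\downarrow\\ 0&\to&\ker q&\to&B\\ &&\downarrow&&\downarrow\\ &&0&\to&C.\end{array}$$
The upper rectangle and the lower square are pushouts. So is the upper left square, by (Q2). By pasting, the upper right square is a pushout, and then so is the right rectangle. Thus $qp$ is a deflation.

**Step 2: a t-structure on $\mathcal K$.** The category $h\mathcal A$ has weak kernels. By Freyd's theorem, the finitely presented modules $\operatorname{mod}h\mathcal A$ are therefore closed under kernels, cokernels and extensions in $\operatorname{Mod}h\mathcal A$.

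For $A\in\mathcal A$ and $i\ge0$ we have $\pi_iA=\operatorname{Hom}(-,\Omega^iA)$. So every $M\in\mathcal K$ is bounded below and has finitely presented homotopy modules. By (2.2), every finitely presented module has the form $\operatorname{Tot}(\ker g\to B\xrightarrow gC)$, and so lies in $\mathcal K$. Hence $\tau_{<0}M\in\mathcal K$, and the pointwise t-structure restricts to $\mathcal K$.

We claim that
$$M\in\mathcal A[-b]*\dots*\mathcal A\implies\tau_{\ge0}M\in\mathcal A.\tag{4.1}$$
For $b>0$, write $M=\operatorname{fib}(A\to M')$ with $A\in\mathcal A$ and $M'\in\mathcal A[-b+1]*\dots*\mathcal A$. By induction, $\tau_{\ge0}M'\in\mathcal A$. Then $\tau_{\ge0}M$ is the kernel in $\mathcal A$ of $A\to\tau_{\ge0}M'$, proving the claim.

It follows that
$$\mathcal K_{\ge0}=\bigcup_{b\ge0}\mathcal A*\dots*\mathcal A[b].\tag{4.2}$$
Indeed, for $M\in\mathcal K_{\ge0}$, (2.1) gives a fibre sequence $M'\to M\to M''$ with $M'\in\mathcal A[a]*\dots*\mathcal A$ and $M''\in\mathcal A[1]*\dots*\mathcal A[b]$. Then $M'$ is connective, so $M'\in\mathcal A$ by (4.1).

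**Step 3: the quotient.** Let $\mathcal S\subset\operatorname{mod}h\mathcal A$ consist of the modules $S$ such that every element of every $S(A)$ vanishes after restriction along some deflation $A'\to A$. By Step 1, $\mathcal S$ is a Serre subcategory.

Its objects are exactly the modules $\operatorname{Tot}s$ with $s$ short exact. These lie in $\mathcal S$ by (Q2). Conversely, let $S=\operatorname{coker}\operatorname{Hom}(-,g)\in\mathcal S$, where $g:B\to C$. Some deflation $p:B'\to C$ factors through $g$, so $(g,p):B\oplus B'\to C$ also presents $S$. This map is a deflation, being the composite of $1\oplus p$ with the split deflation $(g,1)$.

Let $\mathcal N\subset\mathcal K$ consist of the bounded objects whose homotopy modules lie in $\mathcal S$. It is thick and closed under truncation. It is also the stable subcategory generated by the objects $\operatorname{Tot}s$ with $s$ short exact, and this description is self-dual. Put $\mathcal D=\mathcal K/\mathcal N$.

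Let $\mathcal X_1$ and $\mathcal Y_1$ be the essential images of $\mathcal K_{\ge0}$ and $\mathcal K_{\le-1}$. To see that they form a t-structure, we need only check orthogonality. Consider a roof $M\to M''\leftarrow M'$ with $M\in\mathcal K_{\ge0}$, $M'\in\mathcal K_{\le-1}$ and $N=\operatorname{cofib}(M'\to M'')\in\mathcal N$. For $i\ge0$, the module $\pi_iM''$ embeds in $\pi_iN$. Thus $\tau_{\ge0}M''\in\mathcal N$. Since $M\to M''$ factors through this object, the roof is zero.

Apply the same argument and (4.2) to $\mathcal A^{op}$. We obtain a second t-structure $(\mathcal X_0,\mathcal Y_0)$ on $\mathcal D$, where $\mathcal Y_0$ is the essential image of $\bigcup_b\mathcal A[-b]*\dots*\mathcal A$.

**Step 4: $\mathcal A\to\mathcal D$ is fully faithful.** Let $B\in\mathcal A$. By (2.3),
$$\operatorname{Hom}_{\mathcal K}(N,B)=0=\operatorname{Hom}_{\mathcal K}(N,B[1])\qquad\text{for }N\in\mathcal N\cap\mathcal K_{\ge0}.\tag{4.3}$$
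Let $M\in\mathcal K_{\ge0}$. A map $M\to B$ that vanishes in $\mathcal D$ factors through some $N\in\mathcal N$, and hence through $\tau_{\ge0}N$. It is therefore zero.

Now take a roof $M\to B'\leftarrow B$ with $N=\operatorname{cofib}(B\to B')\in\mathcal N$. Both maps factor through $\tau_{\ge0}B'$, and $B\to\tau_{\ge0}B'$ has cofibre $\tau_{\ge0}N$. By (4.3), this last map has a retraction. So the roof comes from a map $M\to B$.

Thus $\operatorname{Hom}_{\mathcal K}(M,B)\cong\operatorname{Hom}_{\mathcal D}(M,B)$. Taking $M=A[i]$ for all $i\ge0$ proves full faithfulness.

**Step 5: $\mathcal A$ is the interval.** Let $F=\operatorname{Tot}(\ker g\to B\xrightarrow gC)$ be a finitely presented module. By (Q1), there is a short exact sequence $\ker g\to B\to I$. It becomes a fibre sequence in $\mathcal D$, so
$$F\simeq\operatorname{cofib}(I\to C)\quad\text{in }\mathcal D.\tag{4.4}$$
Hence $F[-i]\in\mathcal Y_0$ for $i\ge1$. These objects generate $\mathcal Y_1$ under extensions. So $\mathcal Y_1\subset\mathcal Y_0$, that is, $\mathcal X_0\subset\mathcal X_1$.

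Clearly $\mathcal A\subset\mathcal X_1\cap\mathcal Y_0$. Conversely, an object of this intersection is the image of some $M\in\mathcal A[-b]*\dots*\mathcal A$. Since it lies in $\mathcal X_1$, it is also the image of $\tau_{\ge0}M$, which belongs to $\mathcal A$ by (4.1).

**Step 6: the wide case.** Suppose $\mathcal A$ is wide. Factor the map $I\to C$ in (4.4) as a deflation $e$ followed by an inflation $m$. This gives a fibre sequence
$$(\ker e)[1]\to F\to\operatorname{coker}m.$$
Its first map goes from $\mathcal X_1[1]$ to $\mathcal Y_1[1]$, so it is zero. Thus $F$ is a retract of $\operatorname{coker}m$, and $F\in\mathcal Y_0$. It follows that $\mathcal Y_1[1]\subset\mathcal Y_0$, that is, $\mathcal X_0\subset\mathcal X_1[1]$. ∎

## 5. Proof of Theorem C(1) and C(2)

Write $\overline{\mathcal E}=\mathcal E/\mathcal W$, and write $\overline{\operatorname{Map}}$ for its mapping spaces. Objects named $W,W',\dots$ belong to $\mathcal W$. A conflation is *biexact* if it is both $\mathcal W$-epic and $\mathcal W$-monic. By Lemma 2.1, biexact conflations become short exact in $\overline{\mathcal E}$.

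A retract of $X$ in $\overline{\mathcal E}$ is a retract of some $X\oplus W$ in $\mathcal E$. Hence any additive retract-closed subcategory containing $\mathcal W$ is also closed under retracts in $\overline{\mathcal E}$.

Let $(\mathcal U,\mathcal V)$ be a cotorsion pair with core $\mathcal W$. A conflation with first term in $\mathcal V$ is $\mathcal W$-epic, and one with last term in $\mathcal U$ is $\mathcal W$-monic. Part (3) of the next lemma is the coreflection of [Na1, LN], lifted to mapping spaces.

**Lemma 5.1.** *The following statements and their duals hold.*

1. *$\mathcal V\subset\mathcal V^+$. If the outer terms of a $\mathcal W$-epic conflation lie in $\mathcal V^+$, so does the middle term.*
2. *$\overline{\operatorname{Map}}(\mathcal U^-,\mathcal V)\simeq*$.*
3. *Every $X\in\mathcal E$ admits conflations*
$$V'\to\sigma X\to X,\qquad\sigma X\to W\to U,\qquad\sigma X\to X\oplus W\to V\tag{5.1}$$
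*with $V,V'\in\mathcal V$ and $U\in\mathcal U$. The map $\sigma X\to W$ is $\mathcal W$-monic and $W\to V$ is $\mathcal W$-epic, so the third conflation is biexact. For $A\in\mathcal U^-$, the map $\overline{\operatorname{Map}}(A,\sigma X)\to\overline{\operatorname{Map}}(A,X)$ is an equivalence.*

*Proof.* (1) For $V\in\mathcal V$, an approximation conflation $V'\to U\to V$ has $U\in\mathcal U\cap\mathcal V=\mathcal W$. So $V\in\mathcal V^+$.

Let $X\to Y\to Z$ be $\mathcal W$-epic, and let $V_X\to W_X\to X$ and $V_Z\to W_Z\to Z$ be conflations with $V_X,V_Z\in\mathcal V$. Lift $W_Z\to Z$ to $Y$. The two maps
$$W_X\oplus W_Z\to X\oplus W_Z\simeq Y\times_ZW_Z\to Y$$
have fibres $V_X$ and $V_Z$. So their composite has fibre in $\mathcal V$.

(2) Let $A\to W\to U$ be a conflation with $U\in\mathcal U$. Every map $A\to V$ with $V\in\mathcal V$ extends to $W$, so $\pi_0\overline{\operatorname{Map}}(A,V)=0$. The conflation $V'\to W'\to V$ from (1) gives $\Omega V\simeq V'$ in $\overline{\mathcal E}$. By induction, all the homotopy groups vanish.

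(3) Choose conflations $X\to V\to U$ and $V'\to W\to V$, and put $\sigma X=X\times_VW$. This gives (5.1) and the stated properties of the maps. In $\overline{\mathcal E}$ we have $\sigma X=\ker(X\to V)$, so (2) gives the last assertion. ∎

From now on, $\sigma$ refers to the pair $(\mathcal U_1,\mathcal V_1)$ of a concentric twin cotorsion pair. Since $\mathcal V_1\subset\mathcal V_0$, Lemma 5.1 gives
$$X\in\mathcal V_0^+\implies\sigma X\in\mathcal H.$$
Moreover, if $\mathcal V\supset\mathcal V_1$ is closed under extensions and retracts, then (5.1) gives
$$X\in\mathcal V\iff\sigma X\in\mathcal V.\tag{5.2}$$

We prove C(1) and C(2) together. In case (1), put $\mathcal H=\mathcal E$ and $\mathcal A=\overline{\mathcal E}$. In both cases, $\mathcal H$ contains $\mathcal W$ and is closed under biexact extensions.

**Kernels.** Let $f:X\to Y$ be a map in $\mathcal H$. Choose a $\mathcal W$-epic conflation $Y'\to W_Y\to Y$, with $Y'\in\mathcal V_0$ in case (2). Put $F=X\times_YW_Y$. In case (2), the conflation $Y'\to F\to X$ shows that $F\in\mathcal V_0^+$. Replacing $X$ by $X\oplus W_Y$ does not change $f$ in $\mathcal A$. So we may assume that there is a $\mathcal W$-epic conflation
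$$F\to X\xrightarrow fY.$$

There is a conflation $K\to F\oplus W\to V$ with the following properties:

* $K\in\mathcal H$;
* $K\to W$ is $\mathcal W$-monic and $W\to V$ is $\mathcal W$-epic;
* $K\to F$ induces an equivalence on $\overline{\operatorname{Map}}(A,-)$ for all $A\in\mathcal H$.

In case (2), take $K=\sigma F$. In case (1), take $K=F$ and $V=W$, and use the graph of a left approximation $F\to W$. By Lemma 2.1, $K\to X$ is the kernel of $f$ in $\mathcal A$.

**Axiom (Q1).** Let $C$ be the cofibre of the composite $K\to F\oplus W\to X\oplus W$. We obtain conflations
$$K\to X\oplus W\to C,\qquad V\to C\to Y,\tag{5.3}$$
and $f$ is the composite $X\to C\to Y$.

The first conflation is $\mathcal W$-monic because $K\to W$ is. To see that it is $\mathcal W$-epic, take a map $W'\to C$. Its composite to $Y$ lifts to $X$. After subtracting this lift, the map factors through $V$, and hence through $W$.

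It remains to check that $C\in\mathcal H$ in case (2). The second conflation in (5.3) gives $C\in\mathcal V_0^+$. Pushing out $K\to W\to U$ along $K\to X$ gives a conflation $X\to C\to U$ with $U\in\mathcal U_1$. So $C\in\mathcal U_1^-$.

Thus every kernel map in $\mathcal A$ is equivalent to the first map of a biexact conflation in $\mathcal H$. The hypotheses are self-dual, so cokernels exist and (Q1) holds. Since a short exact sequence is determined by its first map, we also obtain:

**(∗)** *Every short exact sequence in $\mathcal A$ is equivalent to the image of a biexact conflation in $\mathcal H$.*

**Axiom (Q2).** Pull back a biexact conflation $X\to Y\to Z$ in $\mathcal H$ along a map $Z'\to Z$ in $\mathcal H$. The resulting conflation $X\to Y'\to Z'$ is $\mathcal W$-epic by the pullback property. It is $\mathcal W$-monic because $X\to Y$ factors through $Y'$. So $Y'\in\mathcal H$, and $Y'\to Z'$ is a deflation in $\mathcal A$.

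The conflation $Y'\to Y\oplus Z'\to Z$ is $\mathcal W$-epic, so $Y'$ is also the pullback in $\mathcal A$. Together with (∗) and duality, this proves (Q2). In particular, C(1) is proved.

By pushing out along a map that is invertible in $\mathcal A$, we may also prescribe the object of $\mathcal H$ that represents the first term in (∗).

**Wideness in case (2).** The map $X\to C$ in (5.3) is a deflation in $\mathcal A$. We show that $C\to Y$ is an inflation. Choose a conflation $C\to W'\to U'$ with $U'\in\mathcal U_1$, and put $Q=Y\sqcup_CW'$. There are conflations
$$Y\to Q\to U',\qquad V\to W'\to Q,\qquad C\to Y\oplus W'\to Q.$$
The first two show that $Q\in\mathcal H$. The third is biexact, because $C\to W'$ is $\mathcal W$-monic and $W'\to Q$ is $\mathcal W$-epic. So $\mathcal A$ is wide.

Conversely, by Theorem A, any wide quasi-abelian ∞-category is an interval with $\mathcal X_0\subset\mathcal X_1[1]$. This interval is the wide heart of the cotorsion pairs $(\mathcal X_0,\mathcal Y_0[-1])$ and $(\mathcal X_1[1],\mathcal Y_1)$, which both have core zero. ∎

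## 6. Proof of Theorem C(3)

**Lemma 6.1.** *For $A\in\mathcal H$, the map $A\to0$ is an inflation in $\mathcal A$ if and only if $A\in\mathcal V_0$. Dually, $0\to A$ is a deflation if and only if $A\in\mathcal U_1$.*

*Proof.* If $A\in\mathcal V_0$, a conflation $A\to W\to U$ with $U\in\mathcal U_1$ is biexact and has $U\in\mathcal H$. Conversely, suppose $A\to0$ is an inflation. By (∗), $A$ is the loop object in $\overline{\mathcal E}$ of some $C\in\mathcal H$. A conflation $V\to W\to C$ with $V\in\mathcal V_0$ gives $A\simeq V$ in $\overline{\mathcal E}$. Hence $A\in\mathcal V_0$. ∎

We use the higher extension groups of [GNP, §3]. They are the usual groups when $\mathcal E$ is stable or an ordinary exact category. Conflations induce long exact sequences of these groups. Their elements are Yoneda products, so for $i\ge1$ each element of $\operatorname{Ext}^i(X,Y)$ is killed by the first map of some conflation $Y\to M\to Z$.

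Write $\mathcal V=\mathcal V_1$, and put
$$\mathcal G_j=\{X\in\mathcal V_0^+:\pi_i\overline{\operatorname{Map}}(A,X)=0\text{ for all }A\in\mathcal H,\ i\ge j\}.$$
An object $X\in\mathcal V_0^+$ lies in $\mathcal G_j$ exactly when $\Omega^j\sigma X\simeq0$ in $\mathcal A$. By (5.2) and Lemma 6.1, it lies in $\mathcal V_0$ exactly when $\sigma X\to0$ is an inflation. Also, $\sigma A\simeq A$ in $\mathcal A$ for $A\in\mathcal H$. Since $\mathcal A$ is wide, Theorem A and Lemma 3.3 give
$$\mathcal A\text{ is an abelian }(n,1)\text{-category}\iff\mathcal V_0=\mathcal G_{n-1}.\tag{6.1}$$

We next compare $\mathcal G_j$ with $\mathcal V^\wedge_j$. By Lemma 5.1(2) and (5.2), $\mathcal G_0=\mathcal V$.

Suppose $K\to V\to X$ is a conflation with $K\in\mathcal V_0$ and $V\in\mathcal V$. Choose a conflation $V'\to W\to V$ with $V'\in\mathcal V$. The composite $W\to X$ has fibre in $\mathcal V_0$, so $X\in\mathcal V_0^+$. By Lemmas 2.1 and 5.1(2), $\overline{\operatorname{Map}}(A,K)\simeq\Omega\overline{\operatorname{Map}}(A,X)$ for $A\in\mathcal H$. So $X\in\mathcal G_{j+1}$ if and only if $K\in\mathcal G_j$. Every $X\in\mathcal V_0^+$ admits such a conflation. By induction,
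$$\mathcal G_j\subset\mathcal V_j^\wedge,\quad\text{with equality if }j=0\text{ or }\mathcal V^\wedge_{j-1}\subset\mathcal V_0.\tag{6.2}$$

**Suppose $(\mathcal U_0,\mathcal V)$ is an $n$-cotorsion pair.** Dimension shifting gives $\mathcal V^\wedge_{n-1}\subset\mathcal V_0$. Hence $\mathcal G_{n-1}\subset\mathcal V_0$ and $\mathcal G_n=\mathcal V_n^\wedge$.

For $X\in\mathcal H$, choose conflations $K\to U\to X$ and $V'\to W\to X$ with $K\in\mathcal V^\wedge_{n-1}$, $U\in\mathcal U_0$ and $V'\in\mathcal V_0$. The pullback $P=U\times_XW$ is an extension of $W$ by $K$, so $P\in\mathcal V_0$. The conflation $V'\to P\to U$ splits, so $U\in\mathcal U_0\cap\mathcal V_0=\mathcal W$. Therefore $X\in\mathcal V_n^\wedge=\mathcal G_n$. This shows that $\Omega^n\simeq0$ on $\mathcal A$.

If $X\in\mathcal V_0$, then $\sigma X\to0$ is an inflation, so $\sigma X$ is a loop object in $\mathcal A$. Hence $X\in\mathcal G_{n-1}$. By (6.1), $\mathcal A$ is an abelian $(n,1)$-category.

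**Suppose $\mathcal A$ is an abelian $(n,1)$-category.** By (6.1), (6.2) and induction, $\mathcal V_j^\wedge=\mathcal G_j\subset\mathcal V_0$ for $j\le n-1$. In particular, $\mathcal V_0=\mathcal V^\wedge_{n-1}$. Dually, $\mathcal U_1=(\mathcal U_0)^\vee_{n-1}$. So the two cotorsion pairs supply the required conflations.

It remains to prove the vanishing of extensions. We show by induction on $i\ge1$ that
$$\operatorname{Ext}^i(\mathcal U_0,\mathcal V^\wedge_j)=0\quad\text{whenever }i+j\le n.$$
The case $i=1$ has just been proved. Let $\xi\in\operatorname{Ext}^{i+1}(U,K)$, where $U\in\mathcal U_0$, $K\in\mathcal V_j^\wedge$ and $i+1+j\le n$. Choose a conflation $K\to M\to Z$ whose first map kills $\xi$, and a conflation $M\to V\to U'$ with $V\in\mathcal V$. The composite $K\to V$ kills $\xi$, and its cofibre $C$ lies in $\mathcal V_{j+1}^\wedge$. So $\xi$ comes from $\operatorname{Ext}^i(U,C)=0$. Taking $j=0$ finishes the proof. ∎

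**Corollary 6.2.**

1. *If $\mathcal E$ is stable, every $n$-cotorsion pair $(\mathcal U,\mathcal V)$ defines a concentric twin pair $(\mathcal U,\mathcal U^\perp)$, $({}^\perp\mathcal V,\mathcal V)$. Its wide heart is the $n$-extended heart of a t-structure on some stable ∞-category.*
2. *Let $\mathcal W$ be strongly functorially finite in an exact ∞-category $\mathcal E$, with $\operatorname{Ext}^1(\mathcal W,\mathcal W)=0$. Then $\mathcal E/\mathcal W$ is wide. It is an abelian $(n,1)$-category if and only if $\mathcal W$ is $(n+1)$-cluster tilting, meaning that*
$$\mathcal W=\{X:\operatorname{Ext}^{1,\dots,n}(\mathcal W,X)=0\}=\{X:\operatorname{Ext}^{1,\dots,n}(X,\mathcal W)=0\}.$$

*Proof.* We use *Salce's argument* and its dual. Let $\mathcal U'$ be extension-closed and $\mathcal V'$ any subcategory. Suppose every $X$ admits conflations $X\to V\to U$ and $K\to U'\to X$ with $V\in\mathcal V'$ and $U,U'\in\mathcal U'$. Push out the second conflation along the map $K\to V_K$ supplied by the first hypothesis. This gives a conflation $V_K\to U''\to X$ with $U''\in\mathcal U'$.

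(1) We have $\mathcal V^\wedge_{n-1}\subset\mathcal U^\perp$ and $\mathcal U^\vee_{n-1}\subset{}^\perp\mathcal V$. By Salce's argument, both pairs are cotorsion pairs.

Let $X\in\mathcal U\cap\mathcal U^\perp$. Choose a conflation $K\to U\to X[1]$ with $U\in\mathcal U$ and $K\in\mathcal V^\wedge_{n-1}$. Its second map is zero, so $X$ is a retract of $K$. There is a conflation $K'\to V\to K$ with $V\in\mathcal V$ and $K'\in\mathcal U^\perp$. The section $X\to K$ lifts to $V$, so $X\in\mathcal V$. Thus the first core is $\mathcal U\cap\mathcal V$. Dually, so is the second. Now apply Theorems A and C and Lemma 3.3.

(2) The fibre of a right $\mathcal W$-approximation conflation lies in $\mathcal W^\perp$. By Salce's argument and duality, $(\mathcal W,\mathcal W^\perp)$ and $({}^\perp\mathcal W,\mathcal W)$ are cotorsion pairs. Both have core $\mathcal W$, and $\mathcal H=\mathcal E$. By Theorem C, it remains to recall why $(\mathcal W,\mathcal W)$ is an $n$-cotorsion pair exactly when $\mathcal W$ is $(n+1)$-cluster tilting (cf. [HZ]).

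Suppose it is an $n$-cotorsion pair and $\operatorname{Ext}^{1,\dots,n}(\mathcal W,X)=0$. A conflation $X\to W\to C$ with $C\in\mathcal W^\vee_{n-1}$ splits by dimension shifting, so $X\in\mathcal W$. Conversely, suppose $\mathcal W$ is $(n+1)$-cluster tilting. For $j\le n$, the $j$-th iterated fibre $K_j$ of right approximations of any object satisfies $\operatorname{Ext}^{1,\dots,j}(\mathcal W,K_j)=0$. So $K_n\in\mathcal W$. The remaining conditions are dual. ∎

## 7. Proof of Theorem C(4)

Realize $\mathcal A$ as an interval in $\mathcal D$ with $\mathcal X_0\subset\mathcal X_1[1]$. We regard subcategories of $\mathcal A$ as classes of objects of $\mathcal H$. By Theorem B, (3.1) and Lemma 6.1, proper factorization systems correspond to torsion pairs $(\mathcal T,\mathcal F)$ with $\mathcal F\subset\mathcal V_0$.

**From cotorsion pairs to torsion pairs.** Let $(\mathcal U,\mathcal V)$ be as in C(4). Let $\mathcal T$ be the essential image of $\mathcal U^-\cap\mathcal H$, and put $\mathcal F=\mathcal V\cap\mathcal H\subset\mathcal V_0$. Apply Lemma 5.1 to $(\mathcal U,\mathcal V)$. Part (2) gives $\operatorname{Map}(\mathcal T,\mathcal F)\simeq*$.

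For $X\in\mathcal H$, part (3) gives a biexact conflation $K\to X\oplus W\to V$ with $K\in\mathcal U^-$ and $V\in\mathcal V$. The accompanying conflations $V'\to K\to X$ and $X\to V\to U$ show that $K,V\in\mathcal H$. So $(\mathcal T,\mathcal F)$ is a torsion pair.

By (5.2), $\mathcal V=\{X\in\mathcal V_0:\sigma X\in\mathcal F\}$. Hence this assignment is injective.

**Surjectivity.** Let $(\mathcal T,\mathcal F)$ be a torsion pair with $\mathcal F\subset\mathcal V_0$, and let $(\mathcal X,\mathcal Y)$ be its t-structure. Put $\mathcal T'=\mathcal X[1]\cap\mathcal A$. For $T'\in\mathcal T'$ we have $T'[-1]\in\mathcal A$, so $0\to T'$ is a deflation. By Lemma 6.1, $\mathcal T'\subset\mathcal U_1$.

Any conflation $F\to M\to T'$ in $\mathcal E$ with $F\in\mathcal F$ and $T'\in\mathcal T'$ is therefore biexact, and lies in $\mathcal H$. It splits in $\mathcal A$, because $\operatorname{Hom}_{\mathcal D}(T',F[1])=0$. So the identity of $T'$ lifts to $M$ modulo maps through $\mathcal W$. Such maps also lift, so the conflation splits in $\mathcal E$. Thus $\operatorname{Ext}^1(\mathcal T',\mathcal F)=0$.

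Define
$$\mathcal V=(\mathcal U_0\cup\mathcal T')^\perp,\qquad\mathcal U={}^\perp\mathcal V.$$
These classes are closed under extensions and retracts. They satisfy
$$\mathcal V_1\cup\mathcal F\subset\mathcal V\subset\mathcal V_0,\qquad\mathcal U_0\cup\mathcal T'\subset\mathcal U\subset\mathcal U_1.$$
We construct conflations $X\to V\to U$ with $V\in\mathcal V$ and $U\in\mathcal U$ in three stages.

* **$X\in\mathcal H\cap\mathcal V_0$.** Let $T\to X\to F$ be its torsion sequence. By Lemma 6.1, $X[1]$ and $F[1]$ lie in $\mathcal A$, where shifts are taken in $\mathcal D$. So $T[1]\in\mathcal Y_0$, and hence $T[1]\in\mathcal T'$. Applying (∗) with prescribed first term to $X\to F\to T[1]$ gives a conflation
$$X\to F'\to T',\qquad F'\in\mathcal F,\quad T'\in\mathcal T'.\tag{7.1}$$
* **$X\in\mathcal V_0$.** Take (7.1) for $\sigma X$ and push it out along $\sigma X\to X\oplus W$. We obtain conflations $X\oplus W\to P\to T'$ and $F'\to P\to V_1$ with $V_1\in\mathcal V_1$. So $P\in\mathcal V$. The cofibre of $X\to P$ is an extension of $T'$ by $W$, so it lies in $\mathcal U$.
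* **$X$ arbitrary.** Choose a conflation $X\to V_0\to U_0$ for the pair $(\mathcal U_0,\mathcal V_0)$, and compose with the map just constructed for $V_0$.

By Salce's argument, $(\mathcal U,\mathcal V)$ is a cotorsion pair. If $X\in\mathcal V\cap\mathcal H$, then (7.1) splits. Hence $\mathcal V\cap\mathcal H=\mathcal F$.

Finally, let $X\in\mathcal U\cap\mathcal V$. Then $X\in\mathcal U_1\cap\mathcal V_0\subset\mathcal H$, so $X\in\mathcal F$. Choose a conflation $V'\to W\to X$ with $V'\in\mathcal V_0$. In $\mathcal A$ we have $\sigma V'\simeq\Omega X$. This object lies in $\mathcal F$, since $\mathcal F=\{A:\operatorname{Map}(\mathcal T,A)\simeq*\}$. By (5.2), $V'\in\mathcal V$. So the conflation splits and $X\in\mathcal W$.

Thus $(\mathcal U,\mathcal V)$ has core $\mathcal W$ and maps to $(\mathcal T,\mathcal F)$. ∎

## 8. The DG statements

Let $\mathscr B$ be a connective additive DG-category over a commutative ring. We pass to cofibrant replacements whenever we form quotients.

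The DG nerve of the pretriangulated hull of $\mathscr B$ is $K(N_{dg}\mathscr B)$, by the characterization following (2.1). The Drinfeld quotient of a pretriangulated DG-category induces the Verdier quotient on $H^0$ [Dr, Theorem 3.4]. Its nerve is therefore the Verdier quotient of stable ∞-categories. Connective exact DG-categories are, up to quasi-equivalence, connective covers of extension-closed subcategories of pretriangulated DG-categories [Ch].

Our constructions use only these hulls, these quotients and full subcategories. So for DG input, the quotient $\mathcal E/\mathcal W$, the wide heart, and the embedding $\mathcal A\to\mathcal D$ of Section 4 all come from DG-categories and DG-functors. A DG-functor between connective DG-categories is a quasi-equivalence exactly when its nerve is an equivalence.

Hence Theorems A–C and Corollary 6.2 hold for DG-categories. In that setting, "interval" means the connective cover of an interval in a pretriangulated DG-category, and "abelian $(n,1)$-category" means abelian $n$-truncated DG-category.
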